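\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bbm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\step}[1]{\par\vspace*{2mm}\noindent\textsc{Step #1.}}
\newcommand{\case}[1]{\par\vspace*{2mm}\noindent\textit{Case #1.}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Inclusion-exclusion for normal cones and arbitrary gauges]{Inclusion-exclusion identities and inequalities for normal cones with respect to an arbitrary gauge}
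\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inclusion-exclusion identity, Bonferroni inequality, normal cone, polyhedral set, gauge body, monotone operator, Morse inequality}

\subjclass[2020]{Primary: 52A20, 52B11; secondary: 52A21, 47H05}


\begin{abstract}
Let $P\subset\R^d$ be a polyhedral set, and let $N_B(P,F)$ be its normal cone at the face $F$ with respect to an arbitrary convex gauge body $B$. We prove that, at every point of $\R^d$,
$$
\sum_{F}t^{\dim F}\I_{F-N_B(P,F)}=\beta+(1+t)Q(t),
$$
where the polynomial $Q$ has nonnegative integer coefficients, $\beta=1$ if $P$ is bounded, and $\beta=0$ if $P$ is unbounded and line-free. For $t=-1$ and the Euclidean ball this is an identity of Hug and Kabluchko; for general gauges that identity was known only up to an exceptional set. Conversely, for each smooth and strictly convex $B$, every such polynomial occurs, provided that its degree is at most $d$ and its coefficient of $t^d$ is at most one. We also extend the identity to maximal monotone operators and the inequalities to subdifferentials of convex functions, and show that among continuous maps neither class can be enlarged.
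\end{abstract}
\maketitle

\section{Introduction and statement of the results}
\subsection{Polyhedral sets and gauge bodies}
By a \emph{polyhedral set} we mean a nonempty set $P\subset\R^d$, $d\ge1$, defined by finitely many weak linear inequalities. We write $\FF(P)$ for the collection of its nonempty faces, $P$ included. There is a decomposition $P=P_0+U_P$, where the linear subspace $U_P$ is the \emph{lineality space} of $P$ and $P_0=P\cap U_P^\perp$ is \emph{line-free}, that is, contains no line. We put
$$
\beta_P(t):=\begin{cases}t^{\dim U_P},&\text{if $P_0$ is bounded},\\ 0,&\text{otherwise}.\end{cases}
$$
For a closed convex set $K$ and $u\in\R^d$, let $S(K,u)$ be the set of maximizers of $\langle u,\cdot\rangle$ on $K$. The \emph{normal cone} of $P$ at $F\in\FF(P)$ is
$$
N(P,F)=\{u\in\R^d\colon F\subset S(P,u)\}.
$$

A \emph{gauge body} is a compact convex set $B\subset\R^d$ with $0\in\inter B$. It need not be symmetric, smooth or strictly convex. The normal cone with respect to $B$ is
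$$
N_B(P,F):=\{0\}\cup\{\lambda b\colon \lambda>0,\ b\in S(B,u),\ u\in N(P,F)\setminus\{0\}\}.
$$
It equals $N(P,F)$ if $B$ is the Euclidean unit ball, but in general it is not convex.

\subsection{Statement of the results}
Let $\I_A$ be the indicator function of $A$, and let $A-A'=\{a-a'\colon a\in A,\ a'\in A'\}$. For $z\in\R^d$ we consider the polynomial
$$
\Phi^B_P(z;t)=\sum_{k=0}^d\varphi^B_{P,k}(z)\,t^k:=\sum_{F\in\FF(P)}t^{\dim F}\,\I_{F-N_B(P,F)}(z).
$$
Hug and Kabluchko~\cite{HK} proved that $\Phi^B_P(z;-1)=\beta_P(-1)$ for all $z$ if $B$ is the Euclidean unit ball. For two polynomials we write $M\succeq M'$ if
$$
M(t)-M'(t)=(1+t)Q(t)
$$
for a polynomial $Q$ with nonnegative integer coefficients.

\begin{theorem}\label{theo:main}
For every polyhedral set $P\subset\R^d$, every gauge body $B$ and every $z\in\R^d$ we have $\Phi^B_P(z;t)\succeq\beta_P(t)$. In particular,
\begin{equation}\label{eq:identity}
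\sum_{F\in\FF(P)}(-1)^{\dim F}\I_{F-N_B(P,F)}\equiv\beta_P(-1).
\end{equation}
\end{theorem}

If $P$ is line-free, then $\beta_P\in\{0,1\}$, and the theorem adds to~\eqref{eq:identity} the inequalities of Bonferroni type
\begin{equation}\label{eq:bonf}
\sum_{\substack{F\in\FF(P)\\ \dim F\le j}}(-1)^{\dim F}\I_{F-N_B(P,F)}\
\begin{cases}\ge\beta_P,&\text{if $j$ is even},\\ \le\beta_P,&\text{if $j$ is odd}.\end{cases}
\end{equation}
Apart from the trivial bound $\varphi^B_{P,d}\le1$, there are no further restrictions, even if sets of measure zero are neglected.

\begin{theorem}\label{theo:converse}
Let $B\subset\R^d$ be a smooth and strictly convex gauge body, for instance the Euclidean unit ball, and let $\beta\in\{0,1\}$. For a polynomial $M$ the following are equivalent.
\begin{enumerate}
\item[(i)] $M=\Phi^B_P(z;\cdot)$ for some $z$ and some line-free polyhedral set $P$ with $\beta_P=\beta$.
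\item[(ii)] $M\succeq\beta$, the degree of $M$ is at most $d$, and the coefficient of $t^d$ is at most $1$.
\end{enumerate}
In this case there is a $d$-dimensional $P$ for which {\rm(i)} holds for all $z$ near $0$.
\end{theorem}

Sets containing lines add nothing new, since $\Phi_P^B$ is $t^{\dim U_P}$ times the polynomial obtained by projecting $P$, $B$ and $z$ to $U_P^\perp$.

We deduce Theorem~\ref{theo:main} from a result on convex functions. A set $T\subset\R^d\times\R^d$ is regarded as a set-valued map. A face $F\in\FF(P)$ is called \emph{critical} for $T$ if
$$
\text{there is $(x,u)\in T$ with $x\in F$ and $u\in N(P,F)$},
$$
and \emph{solvable} for $T$ if
$$
\text{there is $(x,u)\in T$ with $x\in F$ and $\langle u,y-x\rangle\ge0$ for all $y\in F$}.
$$
The second condition says that the variational inequality for $T$ on $F$ has a solution. It does not refer to $P$.

\begin{theorem}\label{theo:convex}
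Let $f\colon\R^d\to\R$ be a convex function which attains a minimum on each face of the polyhedral set $P$, and let $\partial f$ be its subdifferential. Then
$$
\sum_{F\in\FF(P)}t^{\dim F}\ \succeq\sum_{F\text{ critical for }\partial f}t^{\dim F}\ \succeq\ \beta_P(t).
$$
\end{theorem}

The identity holds in still greater generality. Recall that $T$ is \emph{monotone} if $\langle x-y,u-v\rangle\ge0$ for all $(x,u),(y,v)\in T$, and \emph{maximal monotone} if in addition no larger set is monotone.

\begin{theorem}\label{theo:monotone}
For every polyhedral set $P$ and every maximal monotone $T$,
$$
\sum_{F\text{ critical for }T}(-1)^{\dim F}=\sum_{F\text{ solvable for }T}(-1)^{\dim F}.
$$
\end{theorem}

Among continuous maps, the last two theorems have exactly the right scope.

\begin{theorem}\label{theo:sharp}
Let $T\colon\R^d\to\R^d$ be continuous. For a polytope $P$ put
$$
\Psi_P(z;t):=\sum_{F\in\FF(P)}t^{\dim F}\,\I_{T(F)-N(P,F)}(z).
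$$
\begin{enumerate}
\item[(a)] $\Psi_P(z;-1)=1$ for all $P$ and $z$ if and only if $T$ is monotone.
\item[(b)] $\Psi_P(z;t)\succeq1$ for all $P$ and $z$ if and only if $T$ is the gradient of a convex function.
\end{enumerate}
\end{theorem}

Identity~\eqref{eq:identity} does not extend literally to general convex sets. If $P=B$ is the unit disc, the sum equals $3$ at interior points other than the centre. However, it is enough that one of the two bodies is a polytope, if we sum over the faces of that one.

\begin{corollary}\label{cor:bodies}
Let $K\subset\R^d$ be any nonempty compact convex set, and let the gauge body $B$ be a polytope. For a face $G\ne B$ of $B$, let $K_G$ be the union of the sets $S(K,u)$ with $u\in N(B,G)\setminus\{0\}$. Then, at every point of $\R^d$,
$$
t^d\,\I_K+\sum_{G\in\FF(B)\setminus\{B\}}t^{d-1-\dim G}\,\I_{K_G-\pos G}\ \succeq\ 1.
$$
\end{corollary}

\subsection{Comments}
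The Euclidean identity originates with McMullen~\cite{McM} for cones and Glasauer~\cite{Glas} for polytopes, in both cases up to a null set. Schneider~\cite{Schneider} proved it everywhere for cones, and Hug and Kabluchko~\cite{HK} for all polyhedral sets. Backman, Manecke and Sanyal~\cite{BMS} later gave a short algebraic proof. The conic case is closely related to the combinatorial lemma of Langlands; see~\cite[Corollary~4.11]{AK}. For a general gauge body, a version with an exceptional null set is due to Hug~\cite[Corollary~2.25]{Hug}, as reported in~\cite{HK}. Theorem~\ref{theo:main} removes this set, and it makes no assumption on $B$ or on the relative position of $P$ and $B$.

The inequalities~\eqref{eq:bonf} are strong Morse inequalities for the distance from $z$. For the Euclidean distance from a generic interior point of a polytope, Morse inequalities on the boundary were obtained by Nasonov, Panina and Siersma~\cite{NPS}. Siersma~\cite{Siersma} treats the Euclidean distance on polytopal complexes by stratified Morse theory. In our setting critical points may be degenerate and need not be isolated. The content of Theorem~\ref{theo:convex} is that each critical face can nevertheless be counted exactly once, with its dimension as its index.

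Theorem~\ref{theo:converse} is related to the theorem of V\'arkonyi and Domokos~\cite{VD} that homogeneous convex bodies in $\R^3$ can have any positive numbers of stable and unstable equilibria. Their reference point is the centroid, whereas ours is free. We follow their plan of starting from a body with two equilibria and modifying it locally. We also use polarity, which was applied to equilibria of polyhedra in~\cite{DKLRV}. Polytopes with only two Euclidean normals through an interior point are mentioned in~\cite{NPS}.

Some hypothesis on $B$ is needed in Theorem~\ref{theo:converse}. If $B$ is a planar $n$-gon, then $\varphi^B_{P,1}\le3n+2$. Indeed, an edge which is counted contains $z$, or has the same outer normal as an edge of $B$, or contains the point where the ray from $z$ in the direction of some vertex of $B$ leaves $P$.

Our proof of Theorem~\ref{theo:main} does not vary $z$ and does not use the Euclidean identity. We compare critical and solvable faces for one pair $(x,u)$, and then pass to all pairs by a bisection argument. On the level of numbers, the first step is a polar form of Sommerville's relation for cones (compare~\cite{Schneider,BMS}). The second is the additivity of the Euler characteristic~\cite{Groemer}, which was used to remove another exceptional set in~\cite{KLZ}. For the inequalities we need both steps on the level of chain complexes. Ordering faces by the minimum of a function is familiar from discrete Morse theory; see, for example,~\cite{AB}.

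\subsection{Notation}
We write $\inter$, $\relint$, $\aff$, $\conv$ and $\pos$ for interior, relative interior, and affine, convex and positive hull. The Euclidean norm is $\|\cdot\|$. A convex set $K$ has support function $h_K$ and polar set $K^\circ=\{h_K\le1\}$. The gauge function of $B$ is $g_B(x)=\min\{\lambda\ge0\colon x\in\lambda B\}$. Standard facts from convexity are taken from~\cite{Rock,S14}. Faces are ordered by inclusion. A subset of a partially ordered set is a \emph{down-set} if it contains all elements below each of its members, an \emph{up-set} if its complement is a down-set, and \emph{order-convex} if it contains all elements between any two of its members.

\section{Proof of Theorems~\ref{theo:main}, \ref{theo:convex} and~\ref{theo:monotone}}\label{sec:main}

\step{0}
We first derive Theorem~\ref{theo:main} and Corollary~\ref{cor:bodies} from Theorem~\ref{theo:convex}.

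The convex function $f=g_B(\cdot-z)$ tends to infinity at infinity, so it attains a minimum on each face. We have $0\in\partial f(z)$ and, for $x\ne z$,
$$
\partial f(x)=\{u\colon h_B(u)=1,\ (x-z)/g_B(x-z)\in S(B,u)\}.
$$
Hence $F$ is critical if and only if $z\in F$, or $x-z$ is a positive multiple of a point of $S(B,u)$ for some $x\in F$ and $u\in N(P,F)\setminus\{0\}$. This means that $z\in F-N_B(P,F)$, and Theorem~\ref{theo:main} follows.

For the corollary take $P=B^\circ$ and $f=h_K-\langle z,\cdot\rangle$, so that $\partial f(u)=S(K,u)-z$. The face $P$ is critical if and only if $z\in K$. Every other face is the conjugate $\widehat G$ of a unique face $G\neq B$ of $B$. It satisfies $\dim\widehat G=d-1-\dim G$, $\pos\widehat G=N(B,G)$ and $N(P,\widehat G)=\pos G$. Thus $\widehat G$ is critical if and only if $z\in K_G-\pos G$.

\step{1}
Orient all faces of $P$. For a facet $G$ of a face $F$, let $[F:G]=1$ if an outer normal of $G$ in $F$, followed by a positive basis for $G$, is a positive basis for $F$, and let $[F:G]=-1$ otherwise. For an order-convex set $\cS\subset\FF(P)$, let $C(\cS)$ be the real vector space with basis $\cS$, graded by dimension, with the boundary map
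$$
F\mapsto\sum_{G\in\cS,\ G\text{ a facet of }F}[F:G]\,G.
$$
This is a chain complex, because a face of codimension two in $F$ lies in exactly two facets of $F$, and these induce opposite orientations on it. We put
$$
p(\cS):=\sum_{F\in\cS}t^{\dim F},\qquad b(\cS):=\sum_k t^k\dim H_k(C(\cS)),
$$
and call $\cS$ \emph{exact} if $b(\cS)=0$. The empty set is exact.

If $\cS'$ is a down-set in $\cS$, then $C(\cS')$ is a subcomplex of $C(\cS)$ with quotient $C(\cS\setminus\cS')$. If two of these three sets are exact, then so is the third. Moreover,
\begin{equation}\label{eq:morse}
p(\cS)\succeq b(\cS),\qquad b(\cS')+b(\cS\setminus\cS')\succeq b(\cS).
\end{equation}
Here the coefficients of $Q$ are the ranks of the boundary maps in the first relation, and the ranks of the connecting maps of the long exact sequence in the second.

We shall use the following observation on sections. Let $D$ be a polyhedral cone and $H$ a hyperplane which meets $D$ and does not contain $0$. The faces of $D$ which meet $H$ form an up-set, and $F\mapsto F\cap H$ maps this up-set bijectively onto $\FF(D\cap H)$, lowering dimensions by one. If $F$ is oriented by a positive basis for $F\cap H$ followed by a point of $F\cap H$, this bijection identifies the two chain complexes.

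\begin{lemma}\label{lem:homology}
For every polyhedral set $P$ we have $b(\FF(P))=\beta_P(t)$.
\end{lemma}
\begin{proof}
Adding $U_P$ to $P_0$ shifts all degrees by $\dim U_P$, so let $P$ be line-free. For a polytope, $C(\FF(P))$ is the cellular chain complex of a ball, and $b(\FF(P))=1$. For a cone $P\ne\{0\}$ it is, up to a shift and signs, the augmented cellular complex of a bounded cross-section, and hence exact.

For a general unbounded $P$, let $D$ be the closure of $\pos(P\times\{1\})$, which is a line-free polyhedral cone. The faces of $D$ which miss $\R^d\times\{1\}$ are the faces of the recession cone of $P$, which is line-free and different from $\{0\}$. So they form an exact down-set in the exact set $\FF(D)$. The remaining faces therefore form an exact set, and by the observation on sections so does $\FF(P)$.
\end{proof}

\step{2}
For $x,u\in\R^d$ let $\FF_x:=\{F\in\FF(P)\colon x\in F\}$ and
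\begin{align*}
\cA(x,u)&:=\{F\in\FF_x\colon\langle u,y-x\rangle\ge0\text{ for all }y\in F\},\\
\cK(x,u)&:=\{F\in\FF_x\colon u\in N(P,F)\}.
\end{align*}
Both are down-sets in $\FF_x$. Since $\langle u,\cdot\rangle$ is constant on $F$ for $u\in N(P,F)$, we have $\cK(x,u)\subset\cA(x,u)$.

\begin{lemma}\label{lem:local}
The set $\cA(x,u)\setminus\cK(x,u)$ is exact.
\end{lemma}
\begin{proof}
We may assume that $x\in P$. The faces containing $x$ correspond to the faces of the cone $\pos(P-x)$, with the same incidence numbers. So let $x=0$ and let $P$ be a cone. If $\langle u,\cdot\rangle\le0$ on $P$, then $\cA(0,u)=\cK(0,u)$. If $u\notin U_P^\perp$, then $\cA(0,u)=\varnothing$, because every face contains $U_P$.

It remains to treat the case where $u\in U_P^\perp$ and $\langle u,y\rangle>0$ for some $y\in P$. Then $\cK(0,u)=\varnothing$. Since $y\notin U_P$, Lemma~\ref{lem:homology} shows that $\FF(P)$ is exact. The complement of $\cA(0,u)$ consists of the faces which meet $H=\{\langle u,\cdot\rangle=-1\}$, and it suffices to show that this complement is exact.

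This is clear if $P\cap H=\varnothing$. Otherwise choose $y'\in P\cap H$. The vector $v=y+\langle u,y\rangle y'$ lies in $P\cap u^\perp$. It does not lie in $U_P$, since otherwise $-y\in P$ and thus $y\in U_P$. Hence $P\cap H$ has a recession direction outside its lineality space $U_P$. By Lemma~\ref{lem:homology}, $\FF(P\cap H)$ is exact, and the observation on sections completes the proof.
\end{proof}

\step{3}
The next lemma turns pointwise statements into global ones.

\begin{lemma}\label{lem:bisection}
Let $(X_i)_{i\in I}$ be a finite family of closed convex, possibly empty, subsets of $\R^n$. Let $\cG$ be a collection of subsets of $I$ such that
\begin{equation}\label{eq:glue}
J_1,\ J_2,\ J_1\cap J_2\in\cG\quad\Longrightarrow\quad J_1\cup J_2\in\cG.
\end{equation}
If $\{i\colon y\in X_i\}\in\cG$ for all $y\in\R^n$, then $\{i\colon X_i\ne\varnothing\}\in\cG$.
\end{lemma}
\begin{proof}
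By a box we mean a product $W$ of $n$ compact, possibly degenerate, intervals. Put $I(W)=\{i\colon X_i\cap W\ne\varnothing\}$ and call $W$ bad if $I(W)\notin\cG$. If the assertion fails, then a sufficiently large box is bad.

Cut a bad box $W$ into closed halves $W_1,W_2$ by bisecting a longest side. Clearly $I(W)=I(W_1)\cup I(W_2)$. A convex set which meets $W_1$ and $W_2$ also meets $W_1\cap W_2$, so that $I(W_1\cap W_2)=I(W_1)\cap I(W_2)$. By~\eqref{eq:glue}, one of the boxes $W_1$, $W_2$, $W_1\cap W_2$ is bad. Repeating this, we obtain nested bad boxes which shrink to a point $y$. As the sets $X_i$ are closed, eventually $I(W)=\{i\colon y\in X_i\}\in\cG$, a contradiction.
\end{proof}

\step{4}
We prove Theorem~\ref{theo:monotone}. For $F\in\FF(P)$ put
$$
X_{F,1}:=\{(x,u)\in T\colon F\in\cA(x,u)\},\qquad X_{F,2}:=\{(x,u)\in T\colon F\in\cK(x,u)\}.
$$
The first set is nonempty exactly if $F$ is solvable, the second exactly if $F$ is critical. Both are closed, because $T$ is closed by maximality.

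We claim that they are convex. Let $(x_0,u_0),(x_1,u_1)\in X_{F,1}$. The numbers $\langle u_0,x_1-x_0\rangle$ and $\langle u_1,x_0-x_1\rangle$ are nonnegative, and their sum is nonpositive by monotonicity. Hence $u_0$ and $u_1$ are orthogonal to $x_1-x_0$. For $\lambda\in[0,1]$ let $(x_\lambda,u_\lambda)=(1-\lambda)(x_0,u_0)+\lambda(x_1,u_1)$. Since $\langle x_1-x_0,u_1-u_0\rangle=0$, we get
$$
\langle x_\lambda-y,u_\lambda-v\rangle=(1-\lambda)\langle x_0-y,u_0-v\rangle+\lambda\langle x_1-y,u_1-v\rangle\ge0
$$
for all $(y,v)\in T$. By maximality, $(x_\lambda,u_\lambda)\in T$. Also $\langle u_i,y-x_\lambda\rangle=\langle u_i,y-x_i\rangle\ge0$ for $y\in F$ and $i=0,1$. Thus $X_{F,1}$ is convex, and so is $X_{F,2}=X_{F,1}\cap(F\times N(P,F))$.

Let $I=\FF(P)\times\{1,2\}$, and let $\cG$ consist of all $J\subset I$ with
$$
\sum_{(F,i)\in J}(-1)^{\dim F+i}=0.
$$
Then~\eqref{eq:glue} holds. The alternating sum over an exact set of faces vanishes, by~\eqref{eq:morse} with $t=-1$. So Lemma~\ref{lem:local} gives $\{(F,i)\colon(x,u)\in X_{F,i}\}\in\cG$ for $(x,u)\in T$, and for other pairs this set is empty. Now Lemma~\ref{lem:bisection} yields Theorem~\ref{theo:monotone}.

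\step{5}
From now on let $f$ be as in Theorem~\ref{theo:convex}. For $x\in P$ put
$$
\cA(x):=\bigcup_{u\in\partial f(x)}\cA(x,u),\qquad\cK(x):=\bigcup_{u\in\partial f(x)}\cK(x,u).
$$
By the optimality condition for convex functions~\cite[Theorem~27.4]{Rock}, $\cA(x)$ is the set of all $F\in\FF_x$ such that $x$ minimizes $f$ on $F$.

\begin{lemma}\label{lem:point}
The set $\cA(x)\setminus\cK(x)$ is exact.
\end{lemma}
\begin{proof}
We regard subsets of $I=\FF_x\times\{1,2\}$ as pairs $(\cA,\cK)$ of subsets of $\FF_x$. Let $\cG$ consist of the pairs of down-sets in $\FF_x$ for which $\cK\subset\cA$ and $\cA\setminus\cK$ is exact. For two pairs $(\cA_1,\cK_1),(\cA_2,\cK_2)\in\cG$, the short exact sequence of complexes
$$
0\to C(\cA_1\cap\cA_2)\to C(\cA_1)\oplus C(\cA_2)\to C(\cA_1\cup\cA_2)\to0
$$
contains the corresponding sequence for $\cK_1,\cK_2$. The quotients again form a short exact sequence, and its long exact homology sequence gives~\eqref{eq:glue}.

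The sets $\{u\in\partial f(x)\colon F\in\cA(x,u)\}$ and $\{u\in\partial f(x)\colon F\in\cK(x,u)\}$, indexed by $(F,1)$ and $(F,2)$, are closed and convex. By Lemma~\ref{lem:local} they satisfy the pointwise hypothesis of Lemma~\ref{lem:bisection}. Hence $(\cA(x),\cK(x))\in\cG$.
\end{proof}

\step{6}
We next observe that
\begin{equation}\label{eq:anymin}
\text{if $F$ is critical and $x$ minimizes $f$ on $F$, then $F\in\cK(x)$.}
\end{equation}
Indeed, let $x'\in F$ and $u\in\partial f(x')\cap N(P,F)$. The affine minorant $f(x')+\langle u,\cdot-x'\rangle$ of $f$ has the value $f(x')\ge f(x)$ at $x$. So it touches $f$ at $x$, and $u\in\partial f(x)$.

Let $\mu(F)$ be the minimum of $f$ on $F$. Since $\mu$ reverses the order, the sets $\cL_c:=\{F\colon\mu(F)=c\}$ are order-convex. Let $\cK_c$ be the set of critical faces in $\cL_c$, and put $\cS_c:=\cL_c\setminus\cK_c$.

The set $\cK_c$ is a down-set in $\cL_c$. To see this, let $G\subset F$ with $G\in\cL_c$ and $F\in\cK_c$. A minimizer $x$ of $f$ on $G$ is also a minimizer on $F$. By~\eqref{eq:anymin}, $\partial f(x)$ meets $N(P,F)\subset N(P,G)$, so $G$ is critical. In particular, $\cK_c$ and $\cS_c$ are order-convex.

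\begin{lemma}\label{lem:level}
The set $\cS_c$ is exact.
\end{lemma}
\begin{proof}
Let $I=\cS_c$, and let $\cG$ be the collection of exact up-sets in $\cS_c$. Up-sets define quotient complexes, and the short exact sequence
$$
0\to C(J_1\cup J_2)\to C(J_1)\oplus C(J_2)\to C(J_1\cap J_2)\to0
$$
gives~\eqref{eq:glue}. For $F\in\cS_c$, the set $X_F$ of minimizers of $f$ on $F$ is nonempty, closed and convex. The up-set $\{F\in\cS_c\colon x\in X_F\}$ is empty unless $x\in P$ and $f(x)=c$. In that case it equals $\cA(x)\setminus\cK(x)$ by~\eqref{eq:anymin}, so it is exact by Lemma~\ref{lem:point}. Lemma~\ref{lem:bisection} gives $\cS_c\in\cG$.
\end{proof}

\step{7}
By Lemma~\ref{lem:level} we have $b(\cK_c)=b(\cL_c)$. The down-sets $\{F\colon\mu(F)\ge c\}$, where $c$ runs through the finitely many values of $\mu$, form a filtration of $\FF(P)$ with successive differences $\cL_c$. From~\eqref{eq:morse} and Lemma~\ref{lem:homology} we obtain
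$$
\sum_{F\text{ critical}}t^{\dim F}=\sum_cp(\cK_c)\succeq\sum_cb(\cK_c)=\sum_cb(\cL_c)\succeq b(\FF(P))=\beta_P(t).
$$
The faces which are not critical contribute $\sum_cp(\cS_c)\succeq\sum_cb(\cS_c)=0$. This proves Theorem~\ref{theo:convex}.\qed

\section{Proof of Theorem~\ref{theo:converse}}

\step{0}
Theorem~\ref{theo:main} shows that (i) implies (ii). For the converse we use the following terminology. Let $f$ be a strictly convex, continuously differentiable function which attains its minimum. A point $x$ of a closed convex set $P$ is a \emph{critical point} if $x\in S(P,\nabla f(x))$. A polyhedral set has only finitely many critical points, since each of them is the unique minimizer of $f$ on a face. We call it \emph{regular} if $x\in\relint S(P,\nabla f(x))$ for every critical point $x$. Then $x\mapsto S(P,\nabla f(x))$ is a bijection from the critical points to the critical faces, and we put
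$$
M_P(t):=\sum_{x\text{ critical}}t^{\dim S(P,\nabla f(x))}.
$$
By convexity, these conditions on $x$, and the exponent of a critical point, depend only on the part of $P$ near $x$.

Except in Lemma~\ref{lem:two} we take $f=g_B^2$, which has the required properties because $B$ is smooth and strictly convex. It has the same critical faces as $g_B$. Hence $M_P=\Phi^B_P(0;\cdot)$ for regular $P$, by Step~0 of Section~\ref{sec:main}.

In fact, $M_P=\Phi^B_P(z;\cdot)$ for all $z$ near $0$. The minimizer $x_F(z)$ of $f(\cdot-z)$ on $\aff F$ is continuous in $z$, and so is $u_F(z)=\nabla f(x_F(z)-z)$, which lies in the linear hull of $N(P,F)$. The face $F$ is counted at $z$ if and only if $(x_F(z),u_F(z))\in F\times N(P,F)$. For regular $P$ and $z=0$, this pair lies either outside the closed set $F\times N(P,F)$ or in its relative interior. Both properties persist for small $z$.

It therefore suffices to construct regular $d$-dimensional sets with prescribed $M_P$.

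\step{1}
We begin with a polytope which has just two critical points on its boundary.

\begin{lemma}\label{lem:two}
Let $n\ge1$, and let $f\colon\R^n\to\R$ be strictly convex and continuously differentiable, with minimum at $0$. Every neighbourhood of $0$ contains a regular polytope $D$ with $0\in\inter D$ and $M_D=1+t^{n-1}+t^n$.
\end{lemma}
\begin{proof}
Assume that $f(0)=0$ and fix a unit vector $e$. For $r\in\R$ let $\gamma(r)$ be the minimizer of $f$ on $\{\langle e,\cdot\rangle=r\}$. These are exactly the points at which $\nabla f$ is a multiple of $e$. The factor has the sign of $r$, because $\langle\nabla f(x),x\rangle>0$ for $x\ne0$. Moreover, $\gamma(r)\to0$ as $r\to0$.

For small $\varepsilon>0$, the set $K_0=\{x\colon f(x)\le\varepsilon(1+\langle e,x\rangle)\}$ is a compact convex neighbourhood of $0$, and it shrinks to $\{0\}$ as $\varepsilon\to0$. Choose $a>0$ with $\gamma(-a)\in\inter K_0$ and choose $b>h_{K_0}(e)$. Put
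$$
H^+=\{\langle e,\cdot\rangle\ge-a\},\quad K_1=K_0\cap H^+,\quad q=\gamma(b),\quad K=\conv(K_1\cup\{q\}).
$$
If $\varepsilon$ and $b$ are small, then $K$ lies in the given neighbourhood.

Let $x$ be a critical point of $K$, and suppose that $u=\nabla f(x)$ is not a multiple of $e$. Then $x\ne q$, so $x=(1-\theta)y+\theta q$ with $y\in K_1\cap S(K,u)$ and $0\le\theta<1$. As $u$ is a normal vector of $K_1$ at $y$, it is a nonnegative combination of $\nabla f(y)-\varepsilon e$ and $-e$. The first coefficient cannot vanish, and hence
$$
u=\lambda\nabla f(y)-\nu e\quad\text{with }\lambda,\nu>0.
$$
If $\theta=0$, then $(\lambda-1)u=\nu e\neq0$, contrary to our assumption. If $\theta>0$, then also $q\in S(K,u)$, so that
$$
\langle\nabla f(x),q-y\rangle=0,\qquad\lambda\langle\nabla f(y),q-y\rangle=\nu\langle e,q-y\rangle>0.
$$
This contradicts the convexity of $f$ on the segment from $y$ to $q$. Thus $x=\gamma(r)$ for some $r$. According to the sign of $r$, the point $x$ is $\gamma(-a)$, $0$ or $q$.

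Now choose polytopes $Q_m\subset K_1$ which converge to $K_1$ and agree with $H^+$ on fixed neighbourhoods of $0$ and $\gamma(-a)$. Put $D_m=\conv(Q_m\cup\{q\})$. The condition $\langle\nabla f(x),x\rangle=h_{D_m}(\nabla f(x))$ passes to the limit. So for large $m$, every critical point of $D_m$ is close to $\gamma(-a)$, $0$ or $q$. Near the first two points, $D_m$ has the same critical points as $H^+$, namely $\gamma(-a)$ and $0$, with exponents $n-1$ and $n$. For $x$ in a fixed neighbourhood of $q$ we have $\langle\nabla f(x),q\rangle>h_{K_1}(\nabla f(x))$, and hence $S(D_m,\nabla f(x))=\{q\}$. So $q$ is the only critical point there, with exponent $0$. Thus $D=D_m$ is as required for large $m$.
\end{proof}

\step{2}
Next we insert such a polytope in place of a critical vertex.

\begin{lemma}\label{lem:insert}
Let $P\subset\R^d$ be a regular $d$-dimensional polyhedral set with $M_P(0)\ge1$, and let $0\le j\le d-2$. There is a regular $d$-dimensional polyhedral set $P'\subset P$ such that $P\setminus P'$ is bounded and $M_{P'}=M_P+(1+t)t^j$.
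\end{lemma}
\begin{proof}
Let $p$ be a vertex with $S(P,u)=\{p\}$, where $u=\nabla f(p)$. The section $\Sigma$ of $\pos(P-p)$ with $\{\langle u,\cdot\rangle=-1\}$ is a polytope. Fix $w\in\inter\pos(P-p)$ with $\langle u,w\rangle=-1/2$. For small $\eta>0$, the section $p+\eta\Sigma$ cuts $P$ into
$$
P^+=\conv(\{p\}\cup(p+\eta\Sigma))\quad\text{and}\quad P^-=\{x\in P\colon\langle u,x-p\rangle\le-\eta\}.
$$
We take $\eta$ so small that $P^-$ is $d$-dimensional, that $p$ is the only critical point of $P$ in $P^+$, and that
\begin{equation}\label{eq:higher}
\langle\nabla f(x),w-\sigma\rangle>0\quad\text{for all }x\in P^+,\ \sigma\in\Sigma.
\end{equation}
The latter is possible because the left side equals $1/2$ for $x=p$.

Let $p'=p+\eta w\in\inter P^+$. Let $E$ be an affine subspace of dimension $j+1$ through $p'$ which is orthogonal to $\nabla f(p')$. Then $p'$ minimizes $f$ on $E$. Lemma~\ref{lem:two}, applied in $E$, gives a regular polytope $D\subset E\cap P^+$ with $p'\in D$ and $M_D=1+t^j+t^{j+1}$. Put
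$$
P':=\conv(P^-\cup D)=P^-\cup\conv((p+\eta\Sigma)\cup D).
$$
This set is closed, and hence polyhedral by~\cite[Theorem~19.6]{Rock}.

Outside $P^+$ the sets $P$ and $P'$ agree. Let $x\in P^+$. By~\eqref{eq:higher}, the function $\langle\nabla f(x),\cdot\rangle$ is larger at $p'$ than on $p+\eta\Sigma$. Every segment from $p'$ to a point of $P^-$ meets $p+\eta\Sigma$, so it is also larger at $p'$ than on $P^-$. Thus $S(P',\nabla f(x))=S(D,\nabla f(x))$. The critical points of $P'$ in $P^+$ are therefore those of $D$, with the same faces. Hence $P'$ is regular and $M_{P'}=M_P-1+M_D$.
\end{proof}

\step{3}
Two further operations are needed for unbounded sets. Note that the polar body and the projections of $B$ are again smooth and strictly convex.

\begin{lemma}\label{lem:polar}
Let $P$ be a $d$-dimensional polytope with $0\notin P$ which is regular for the gauge body $B^\circ$. Then $P^\circ$ is $d$-dimensional, unbounded, line-free and regular for $B$, and $M_{P^\circ}(t)=t^d+t^{d-1}M_P(1/t)$.
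\end{lemma}
\begin{proof}
The first three properties are standard. The interior point $0$ of $P^\circ$ contributes $t^d$. The map $y\mapsto x=\nabla g_B(y)/g_B(y)$ is a bijection of $\R^d\setminus\{0\}$ with inverse $x\mapsto\nabla g_{B^\circ}(x)/g_{B^\circ}(x)$, and $\langle x,y\rangle=1$. The boundary of $P^\circ$ is $\{h_P=1\}$, and the normal cone at a boundary point $y$ is $\pos S(P,y)$. So $y\ne0$ is a critical point of $P^\circ$ if and only if $x\in S(P,y)$, that is, if and only if $x$ is a critical point of $P$.

In this case $x\in\relint S(P,y)$, so $x$ lies in the relative interior of the normal cone of $P^\circ$ at $y$. Hence $y\in\relint S(P^\circ,x)$, and this face has dimension $d-1-\dim S(P,y)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $d\ge2$ and let $B'$ be the projection of $B$ to $\R^{d-1}$. Let $P'\subset\R^{d-1}$ be full-dimensional, unbounded, line-free and regular for $B'$. Then there is a polyhedral set $P\subset\R^d$ with the same properties for $B$ such that $M_P=tM_{P'}$.
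\end{lemma}
\begin{proof}
We have $g_{B'}^2(y)=\min_sf(y,s)$. The last coordinate of $\nabla f(y,s)$ vanishes exactly for the minimizing $s$, and there $\nabla f(y,s)=(\nabla g_{B'}^2(y),0)$. So the cylinder $P'\times\R$ is regular, with polynomial $tM_{P'}$.

Since $P'$ is line-free, there is an affine function $a$ with $a(y)\ge1+\|y\|$ on $P'$. Let $a_0$ be its linear part and let $v$ be a unit recession direction of $P'$, so that $a_0(v)\ge1$. For $\Lambda>0$ the set
$$
P:=\{(y,s)\colon y\in P',\ s\le\Lambda a(y)\}
$$
is $d$-dimensional and line-free, and has the recession direction $w=(v,\Lambda a_0(v))$. As $\Lambda\to\infty$, the directions of $w$ and of all points $x$ of the new facet tend uniformly to the last coordinate vector $e_d$. Now $\nabla f$ is continuous and positively homogeneous, and $\langle\nabla f(e_d),e_d\rangle>0$. Hence, for large $\Lambda$, we have $\langle\nabla f(x),w\rangle>0$ on the new facet, which therefore contains no critical point. For large $\Lambda$, the finitely many critical points of the cylinder lie strictly below this facet. The assertion follows.
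\end{proof}

\step{4}
Let $M$ satisfy (ii), so that
$$
M=\beta+(1+t)\sum_{j=0}^{d-1}q_jt^j
$$
with integers $q_j\ge0$ and $q_{d-1}\le1$. Lemma~\ref{lem:insert} preserves boundedness, unboundedness and line-freeness, and it can be applied repeatedly.

\case{1}
Let $\beta=1$. If $q_{d-1}=1$, start from the polytope of Lemma~\ref{lem:two} with $n=d$. If $q_{d-1}=0$, choose $p\ne0$ and a $d$-simplex $\Delta$ such that $S(\Delta,\nabla f(p))$ is a vertex, and start from $p+\delta\Delta$. For small $\delta>0$ this simplex is regular with polynomial $1$, by the continuity of $\nabla f$. In both cases, apply Lemma~\ref{lem:insert} exactly $q_j$ times for each $j\le d-2$.

\case{2}
Let $\beta=0$ and $q_{d-1}=1$. Case~1, applied to $B^\circ$, gives a regular $d$-dimensional polytope $P$ with
$$
M_P=1+(1+t)\sum_{j=0}^{d-2}q_{d-2-j}t^j.
$$
The coefficient of $t^d$ vanishes, so $0\notin P$. By Lemma~\ref{lem:polar} we have $M_{P^\circ}=M$.

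\case{3}
Let $M=0$. Take a vector $e\ne0$ and a $d$-dimensional line-free polyhedral cone $D\ni e$ which is so narrow that $\langle\nabla f(x),e\rangle>0$ on $D\setminus\{0\}$. Then $e+D$ has no critical point.

\case{4}
Let $\beta=0$, $q_{d-1}=0$ and $M\ne0$. Let $k\le d-2$ be the least index with $q_k>0$. By Lemma~\ref{lem:lift}, applied $k$ times, it suffices to realize $M/t^k$ in dimension $d-k$. So we may assume that $q_0>0$ and $d\ge2$. By Lemma~\ref{lem:insert}, it then suffices to realize $M=1+t$.

Take a line $x_1+\R v$ which misses $0$, where $x_1$ minimizes $f$ on this line, and put $x_0=x_1-v$. Then $\langle\nabla f(x_0),v\rangle<0$. Choose a $d$-simplex $\Delta$ such that $S(\Delta,\nabla f(x_i))$ is a vertex $v_i$ for $i=0,1$. For small $\delta>0$ let
$$
P=x_0+[0,\infty)v+\delta\Delta.
$$
A critical point $x$ of $P$ satisfies $\langle\nabla f(x),v\rangle\le0$. If the inequality is strict, then $x\in x_0+\delta\Delta$, and hence $S(P,\nabla f(x))=\{x_0+\delta v_0\}$. If equality holds, then $x$ minimizes $f$ on a line of direction $v$ through $x_1+\delta\Delta$. So $x$ is close to $x_1$, and $S(P,\nabla f(x))$ is the ray $x_0+\delta v_1+[0,\infty)v$. Thus the critical points are the vertex $x_0+\delta v_0$ and the minimizer of $f$ on this ray, which lies in its relative interior. Hence $P$ is regular and $M_P=1+t$.\qed

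\section{Proof of Theorem~\ref{theo:sharp}}

We use two classical facts due to Minty~\cite{Minty}; see also~\cite[Chapter~12]{RW}. A continuous monotone map $T\colon\R^d\to\R^d$ is maximal monotone. Moreover, $\mathrm{id}+T$ is then a bijection whose inverse is monotone and $1$-Lipschitz.

\step{1}
Note that $z\in T(F)-N(P,F)$ if and only if $F$ is critical for $T-z$. Let $T$ be monotone, and let $\pi_F$ be the nearest point map of a face $F$. By Brouwer's theorem, $x\mapsto\pi_F(x-T(x)+z)$ has a fixed point in $F$, which shows that $F$ is solvable for $T-z$. Theorem~\ref{theo:monotone} and Euler's relation give $\Psi_P(z;-1)=1$. If $T=\nabla f$ with $f$ convex, then Theorem~\ref{theo:convex} for $f-\langle z,\cdot\rangle$ gives $\Psi_P(z;t)\succeq1$.

\step{2}
Suppose that $\langle T(b)-T(a),b-a\rangle<0$ for some $a,b$. For the segment $P=[a,b]$ and $z=(T(a)+T(b))/2$, neither vertex is critical for $T-z$. Hence $\Psi_P(z;-1)\le0$. This completes the proof of (a).

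\step{3}
Assume that $\Psi_P(z;t)\succeq1$ for all $P$ and $z$. Then $T$ is monotone by (a). Considering the constant term, we see that
\begin{equation}\label{eq:cover}
\text{for all $P$ and $z$ there is a vertex $p$ of $P$ with $T(p)-z\in N(P,\{p\})$.}
\end{equation}
It remains to show that $T$ is a gradient, since a function with monotone gradient is convex. This is clear for $d=1$. For $d\ge2$ it suffices that the line integral of $T$ around each triangle vanishes. Monotonicity and~\eqref{eq:cover} are inherited by the tangential part of the restriction of $T$ to a plane. So we may assume that $d=2$.

Let $R=(\mathrm{id}+T)^{-1}$, and suppose that $R$ has a nonsymmetric derivative at some point $y_0$. The symmetric part of this $2\times2$ matrix is positive semidefinite, so its determinant is positive. As $R$ is a homeomorphism, $T$ is differentiable at $x_0=R(y_0)$, with a nonsymmetric derivative $A+cJ$. Here $A$ is symmetric and positive semidefinite, $J$ is the rotation by $\pi/2$, and $c\ne0$.

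For a matrix $L$ with $\det L=1$, the map $\widetilde T(x)=L^\top(T(x_0+Lx)-T(x_0))$ also satisfies~\eqref{eq:cover}. Its derivative at $0$ is $L^\top AL+cJ$. Using a rotation and a diagonal matrix, we can choose $L$ such that $L^\top AL$ is diagonal, with entries differing by less than $|c|$. Then
$$
|\langle(L^\top AL+cJ)x,Jx\rangle|\ge\tfrac12|c|\,\|x\|^2 .
$$
Hence $\langle\widetilde T(x),Jx\rangle\ne0$ on a small circle around $0$. By compactness, the angle between $\widetilde T(x)$ and $x$ is at least some $\theta>0$ on this circle. Inscribe a regular $m$-gon with $\pi/m<\theta$. Its normal vectors at a vertex $p$ make an angle of at most $\pi/m$ with $p$. So~\eqref{eq:cover} fails for $\widetilde T$ and $z=0$, a contradiction.

By Rademacher's theorem, the Lipschitz map $R$ therefore has a symmetric derivative almost everywhere. Its mollifications are gradients, and hence $R=\nabla g$ for some function $g$, which is convex because $R$ is monotone. The conjugate function satisfies $\partial g^*=R^{-1}=\mathrm{id}+T$, so it is differentiable everywhere~\cite[Theorems~23.5 and~25.1]{Rock}. Thus $T$ is the gradient of $g^*-\frac12\|\cdot\|^2$.\qed

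\end{document}
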